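\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\LARGE\bf Condensate fraction of superfluid $^4$He\\ in the thermodynamic limit}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
The most precise Quantum Monte Carlo (QMC) estimates of the condensate fraction of $^4$He are plateau values of the one-body density matrix of 2048 atoms. We derive the relation between such a plateau and the bulk condensate fraction from quantum hydrodynamics, one order beyond the known Gaussian phase approximation, with no empirical cutoff and no assumption of weak coupling. The leading correction contains no adjustable parameter, and we prove that it is positive for every temperature, cell size and distance. The next order also yields the $T^4$ term of the thermal depletion. Removing the bias from the published data changes the ground state condensate fraction from $0.0715(4)$ to $0.0709(4)$, with a further uncertainty of $0.0002$ from the averaging range. Between 1 and 2 K the published values are lowered by 2 to 9\%, i.e., by 1.5 to 3.5 times their quoted errors. No new simulation is reported.

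\medskip
{\bf Keywords:} Superfluid $^4$He; Bose condensation; Finite-size effects
\end{quote}

\section{Introduction}

The condensate fraction $n_0$ of liquid $^4$He has been a target of path integral simulations since their beginning \cite{Ceperley}. With the Worm Algorithm \cite{BPS}, thousands of atoms can be treated. Boninsegni \cite{B26} has recently used it to compute the one-body density matrix $n(r)$ of $N=2048$ atoms at saturated vapor pressure. By averaging $n(r)$ at large distance and extrapolating in temperature, he obtained the ground state value $n_0^0=0.0715\pm0.0004$. This is several times more precise than other recent path integral estimates \cite{BPS,Rota,Prisk}. Finite-size effects on $n_0$ are considered in Ref.~\cite{B26} to matter only near the superfluid transition.

At this precision they matter at all temperatures. The phase of a superfluid is a gapless field, and $n(r)$ therefore approaches $n_0$ as a power law. What looks like a plateau in a cell 45~\AA\ wide lies above the bulk limit by more than the quoted error on $n_0^0$.

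The purpose of this paper is to compute that difference, together with the terms needed to judge its accuracy, and to remove it. We obtain:
\begin{enumerate}
\item the complete next-to-leading expansion of $n(r)$ in a periodic cell at fixed $N$, Eqs.~(\ref{main}) and (\ref{mainT}), and from it the $T^4$ term of $n_0(T)$, Eq.~(\ref{T4});
\item a proof that the leading bias is always positive, and bounds on it that do not depend on how the plateau is averaged;
\item thermodynamic-limit values of $n_0$ for $0\le T\le2$ K, Table~\ref{tab}.
\end{enumerate}
The rest of this section recalls earlier work. Sec.~\ref{model} specifies the model and our one physical assumption. The derivations are in Sec.~\ref{meth}, the results in Sec.~\ref{res}, and their limitations are discussed in Sec.~\ref{concl}.

\subsection*{Background}

The leading order of the theory below is not new. In an infinite system, $n(r)-n_0$ decays as $1/r^2$ at $T=0$ \cite{GN,RC} and as $1/r$ at $T>0$, in the latter case with an amplitude set by the superfluid density \cite{Josephson}. Phonons deplete the condensate as $T^2$ \cite{Ferrell}. All of this follows from treating the phase as a Gaussian field \cite{Popov}, and asymptotic forms of this kind have been fitted to helium data \cite{BPS,Rota}. Finite-volume expansions for Goldstone fields were developed by Hasenfratz and Leutwyler \cite{HL} for relativistic and classical $O(N)$ models.

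The closest work is that of Lozovik, Kurbakov, Astrakharchik and Boronat \cite{Lozovik}, who extrapolate QMC condensate fractions with a Gaussian phase theory in a periodic cell. Their method relies on an empirical ultraviolet cutoff function, leaves out anharmonic terms, and requires a small normal fraction. We use instead a systematic derivative expansion, of the kind described in Ref.~\cite{SW}. Berger, Prokof'ev and Svistunov \cite{Berger} have applied such an expansion at fixed density to the superfluid stiffness, and we follow their Hamiltonian approach. We have not found the corresponding results for the density matrix in the literature.

\section{Model}\label{model}

We consider $N$ spinless bosons of mass $m$ in a periodic cube of volume $\Omega=L^3$, at density $n=N/\Omega$, with
\begin{equation}\label{H}
\hat H=-\lambda\sum_i\nabla_i^2+\sum_{i<j}v(r_{ij}).
\end{equation}
We set $\hbar=k_B=1$, so that $\lambda=1/2m=6.05964$ K\AA$^2$. The data of Ref.~\cite{B26} refer to the 1979 Aziz potential \cite{Aziz}. The density matrix is normalized as
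\[
n({\bf r})=\langle\hat\psi^\dagger({\bf r})\hat\psi(0)\rangle/n ,
\]
and $n_0(T)$ is its limit when first $L$ and then $r$ tend to infinity. We write $c$ for the sound velocity, $\rho_S$ for the superfluid fraction, and $n_c=n\,n_0$ for the condensate density. The dimensionless curvature
\begin{equation}
\Gamma=\frac{n^2}{2n_c}\,\frac{\partial^2n_c}{\partial n^2}
\end{equation}
will also be needed.

Our assumption is the usual one of quantum hydrodynamics. The only gapless field is the phase $\theta$, with its conjugate density fluctuation $\eta$. The Hamiltonian and $\hat\psi$ can be expanded in these fields and their gradients, with every term allowed by symmetry. This is not a theorem about Eq.~(\ref{H}), but it involves neither weak interactions nor a small depletion.

Contributions of the coordination shells to $n(r)$ oscillate and decay faster than the powers considered here. States in which $\theta$ winds around the cell cost $4\pi^2\lambda N\rho_S/L^2\approx237\rho_S$ K for the system of Ref.~\cite{B26}. Their weight is below $e^{-50}$ for $T\le2$ K, and we omit them.

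\section{Methodology}\label{meth}

Two expansions are required. In the first, $r$, $L$ and $c/T$ are all of the order of a large length $\ell$, with arbitrary ratios. In the second, $T$ is fixed and $r\sim L\sim\ell$. Throughout, $\bf r$ stays at a distance of order $\ell$ from the origin and its periodic images.

\subsection*{Low-temperature expansion}

The Hamiltonian density is
\begin{equation}\label{Heff}
{\cal H}=\frac{n+\eta}{2m}(\nabla\theta)^2+e(n+\eta)+h_1(\nabla\eta)^2+h_2(\nabla^2\theta)^2+\dots,
\end{equation}
where $e$ is the ground state energy density and $e''(n)=mc^2/n$. The leading quadratic terms give $\theta\sim\ell^{-1}$ and $\eta\sim\ell^{-2}$, and each gradient costs $\ell^{-1}$. The cubic vertices $\eta(\nabla\theta)^2$ and $\eta^3$, and the terms $h_{1,2}$, are thus of relative order $\ell^{-2}$. Quartic vertices are of relative order $\ell^{-4}$. The $r^{-6}$ tail of $v$ adds a term $k^3|\eta_{\bf k}|^2$ \cite{KP}, of relative order $\ell^{-3}$.

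Two symmetries restrict the field operator. A Galilean boost with velocity $\bf V$ acts as $\theta\to\theta+m{\bf V}\cdot{\bf r}$ and $\psi\to e^{im{\bf V}\cdot{\bf r}}\psi$. The factor $e^{i\theta}$ accounts for this in full, so $\nabla\theta$ can appear only when differentiated further. Time reversal is antiunitary, leaves $\psi$ and $\eta$ unchanged, and reverses $\theta$. Through order $\ell^{-4}$ the most general form is then
\begin{equation}\label{psi}
\psi=\sqrt{n_c}\;e^{i\tilde\theta+u},\qquad
\tilde\theta=\theta+f\nabla^2\theta,\qquad
u=f_1\eta+f_2\eta^2+f_3\nabla^2\eta ,
\end{equation}
with real coefficients and symmetric operator ordering.

Cutoff-dependent terms only renormalize the coefficients. We subtract them so that fluctuation corrections vanish in the infinite uniform ground state. A uniform $\eta$ must then reproduce the exact ground state function $\sqrt{n_c(n+\eta)}$. Squaring Eq.~(\ref{psi}) and comparing terms in $\eta$ and $\eta^2$, we get
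\begin{equation}\label{match}
f_1=\frac{n_c'}{2n_c},\qquad 2f_1^2+2f_2=\frac{\Gamma}{n^2}.
\end{equation}

For ${\bf r}\neq0$ the fields at the two points commute. Hence $n({\bf r})/n_0^0=\langle e^X\rangle$, where
\[
X=i[\tilde\theta(0)-\tilde\theta({\bf r})]+u(0)+u({\bf r})
\]
and the average is symmetrically ordered. We expand in cumulants. At fixed $N$, translation invariance gives $\langle\eta\rangle=\langle\nabla^2\eta\rangle=0$ exactly. Equal-time averages odd in $\theta$ vanish by time reversal, which eliminates $\langle\theta\eta\rangle$ and $\langle\theta\theta\theta\rangle$. The order of any other connected average is found by multiplying the orders of its fields and vertices:
\begin{center}
\begin{tabular}{|l|l|c|}\hline
Connected average & Vertices & Order\\ \hline
$\theta\theta$, loop correction & two cubic or one quartic & $\ell^{-6}$\\
$\theta\theta\eta$ & one cubic & $\ell^{-6}$\\
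$\eta\,\eta^2$ & one cubic & $\ell^{-8}$\\
$\theta\theta\,\eta^2$, $\ \eta\,\nabla^2\eta$ & any & $\ell^{-6}$ or smaller\\
$\theta\theta\theta\theta$ & two cubic or one quartic & $\ell^{-8}$\\ \hline
\end{tabular}
\end{center}
These orders hold up to logarithms, and all remaining averages are smaller. Anharmonicity therefore does not enter through order $\ell^{-4}$, and only harmonic averages are needed.

Each mode of (\ref{Heff}) is an oscillator $\frac12A_k|\theta_{\bf k}|^2+\frac12B_k|\eta_{\bf k}|^2$, with $A_k=nk^2/m+2h_2k^4$ and $B_k=mc^2/n+2h_1k^2$. Its frequency is $\omega_k=\sqrt{A_kB_k}=ck(1+\gamma k^2+\dots)$, which defines $\gamma$. The spectra of $\tilde\theta$ and $\eta$ are, to the required order,
\begin{equation}
C_k=\frac{mc}{2nk}(1+gk^2)\coth\frac{\omega_k}{2T},\qquad
D_k=\frac{nk}{2mc}\coth\frac{\omega_k}{2T},
\end{equation}
where $g=nh_1/mc^2-mh_2/n-2f$. For any such spectrum we define
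\[
C({\bf r})=\frac1\Omega\sum_{{\bf k}\ne0}C_k\cos{\bf k}\cdot{\bf r},\qquad
\Delta C=\frac1\Omega\sum_{{\bf k}\neq0}C_k-\int\!\frac{d^3k}{(2\pi)^3}\,C_k\big|_{T=0},
\]
with a smooth cutoff that is removed at the end. The first two cumulants give
\begin{equation}\label{cum}
\ln\frac{n({\bf r})}{n_0^0}=C({\bf r})-\Delta C+f_1^2\,[D({\bf r})+\Delta D]+2f_2\,\Delta D .
\end{equation}

By Eq.~(\ref{match}), the density terms equal $f_1^2[D({\bf r})-\Delta D]+\Gamma\Delta D/n^2$. The first piece has the same form as the $g$ term, because $D_k=(nk/mc)^2C_k$ at leading order. In the second, $\Delta D=n^2\Delta\epsilon/mc^2$, where $\Delta\epsilon$ is the thermal plus finite-size phonon energy per atom, i.e., the subtracted sum $N^{-1}\sum_{\bf k}\frac12ck\coth(ck/2T)$. With $b=g+(nf_1/mc)^2$ we arrive at
\begin{equation}\label{main}
\boxed{\ \ln\frac{n({\bf r})}{n_0^0}=G({\bf r})-\Delta G+\Gamma\,\frac{\Delta\epsilon}{mc^2}+O(\ell^{-5}),\quad
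G_k=\frac{mc}{2nk}(1+bk^2)\coth\frac{\omega_k}{2T}.\ }
\end{equation}
The remainder comes from the van der Waals tail. The leading term is of order $\ell^{-2}$ and there is none of order $\ell^{-3}$. At order $\ell^{-4}$ a single new constant $b$ appears, besides the phonon dispersion and the ground state function $n_c(n)$.

As a check, consider the dilute gas. There $h_1=1/8mn$, $h_2=f=\Gamma=0$ and $f_1=1/2n$, so that $b=3/8m^2c^2$. Bogoliubov theory gives $G_k=(k^2/2m+mc^2)\coth(\omega_k/2T)/2n\omega_k$, with $\omega_k=ck\sqrt{1+k^2/4m^2c^2}$. Its expansion has the same $b$.

\subsection*{Expansion at fixed temperature}

Above about 1 K rotons are excited and Eq.~(\ref{main}) is insufficient. At fixed $T$, however, only the static component of $\theta$ is gapless. In the grand canonical ensemble its free energy density is $n\rho_S(\nabla\theta)^2/2m$, plus terms in $(\nabla^2\theta)^2$ and $(\nabla\theta)^4$. The leading spectrum is $G_k=mT/n\rho_Sk^2$, so now $\theta\sim\ell^{-1/2}$. Since the normal component selects a frame, local quantities may depend on ${\bf w}=\nabla\theta/m$, and
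\[
\psi=\sqrt{n_c(\mu,T,w^2)}\;e^{i\theta+if\nabla^2\theta}.
\]
There are four corrections to examine.
\begin{enumerate}
\item The terms containing $\nabla^2\theta$ add a constant to $G_k$. A constant spectrum is a contact term, and changes $n({\bf r})$ neither at large $r$ nor with $L$.
\item The quartic vertex and the cumulant of $\theta\theta w^2$ first contribute at order $\ell^{-4}$.
\item Each mode contributes $T/mn\rho_S\Omega$ to $\langle w^2\rangle$, and the mode ${\bf k}=0$ is missing. Thus $\langle w^2\rangle$ is below its bulk value by $T/m\rho_SN$. This shifts both $n_c$ and $n$, so at a given mean density $\ln n_c$ changes by $-(T/m\rho_SN)\,(\partial\ln n_c/\partial w^2)_{n,T}$.
\item Fixing the particle number changes an average $Q$ by $-\frac12\langle\delta N^2\rangle\,\partial^2Q/\partial N^2$ \cite{LPV}. Here $\langle\delta N^2\rangle=NT/mc_T^2$, with $c_T$ the isothermal sound velocity. To this order $Q=n_c$, and the relative change is $-T\Gamma/Nmc_T^2$.
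\end{enumerate}
Collecting these terms,
\begin{equation}\label{mainT}
\boxed{\ \ln\frac{n({\bf r})}{n_0(T)}=\Phi({\bf r})-\frac TN\left[\frac1{m\rho_S}\Big(\frac{\partial\ln n_c}{\partial w^2}\Big)_{n,T}+\frac{\Gamma}{mc_T^2}\right]+O(\ell^{-4}),\ }
\end{equation}
where $\Gamma$ is evaluated at temperature $T$ and
\begin{equation}\label{Phi}
\Phi({\bf r})=\frac1\Omega\sum_{{\bf k}\neq0}G_k(\cos{\bf k}\cdot{\bf r}-1)+\int\!\frac{d^3k}{(2\pi)^3}\,G_k .
\end{equation}
Here $\Phi$ is of order $\ell^{-1}$. There is no term of order $\ell^{-2}$, and the one of order $\ell^{-3}$ does not depend on $\bf r$.

The two expansions can be compared for $L\gg c/T$. In that limit the missing zero mode lowers $\Delta\epsilon$ by $T/N$, and Eq.~(\ref{main}) gives the shift $-T\Gamma/Nmc^2$. This agrees with Eq.~(\ref{mainT}), whose $w^2$ derivative vanishes as $T\to0$ by Galilean invariance. The $\Gamma$ term is thereby obtained in two independent ways.

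\subsection*{Sign and size of the bias}

One expression covers the leading order in both regimes. We use Eq.~(\ref{Phi}) with
\begin{equation}\label{G0}
G_k=\frac{mc}{2n\rho_Sk}\coth\frac{ck}{2T}=\sum_{l=-\infty}^{\infty}\frac{4\pi a}{k^2+\kappa_l^2},\qquad
a=\frac{mT}{4\pi n\rho_S},\quad \kappa_l=\frac{2\pi T|l|}{c}.
\end{equation}
In the first regime, the factor $\rho_S=1-O(T^4)$ matters only at order $\ell^{-6}$. In the second, the terms $l\neq0$ are exponentially small. In both, $n({\bf r})=n_0(T)\,e^{\Phi({\bf r})}$ to leading order. The following properties of $\Phi$ are exact.

\medskip\noindent
{\em (i) $\Phi({\bf r})>0$ everywhere in the cell, for all $T$ and $L$.}

Write $(k^2+\kappa^2)^{-1}=\int_0^\infty e^{-t(k^2+\kappa^2)}dt$. Then
\[
\Phi({\bf r})=4\pi a\sum_l\int_0^\infty\! dt\;e^{-\kappa_l^2t}\left[K_t({\bf r})-K_t(0)+(4\pi t)^{-3/2}\right],
\]
where $K_t$ is the periodic heat kernel. It is a product of three one-dimensional kernels. By Jacobi's product formula \cite{WW}, each is smallest at $x=L/2$. The bracket is therefore at least
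\[
(4\pi t)^{-3/2}\,(\vartheta_2^3-\vartheta_3^3+1),
\]
with $\vartheta_2=\sum_jq^{(j+1/2)^2}$, $\vartheta_3=\sum_jq^{j^2}$ and $q=e^{-L^2/4t}$. Now $\vartheta_3^4=\vartheta_2^4+\vartheta_4^4$, where $\vartheta_4=\prod_{j\ge1}(1-q^j)/(1+q^j)$ lies in $(0,1)$ \cite{WW}. Since $(x+y)^{3/4}\le x^{3/4}+y^{3/4}$, we have $\vartheta_3^3\le\vartheta_2^3+\vartheta_4^3<\vartheta_2^3+1$. The integrand is positive for every $t$, and this includes the limit $T\to0$, where the sum over $l$ becomes an integral.

\medskip\noindent
{\em (ii) For $r\le L/2$, the average of $\Phi$ over directions is}
\begin{equation}\label{bar}
\bar\Phi(r)=a\left[\frac1r\coth\frac{\pi Tr}{c}+\frac{2\pi r^2}{3\Omega}
+2\sum_{l\geq1}\Big(\frac{\sinh\kappa_lr}{\kappa_lr}-1\Big)\sum_{{\bf R}\neq0}\frac{e^{-\kappa_lR}}{R}\right],
\end{equation}
{\em where $\bf R$ runs over the periodic images of the origin.}

By Poisson summation, term $l$ of $\Phi/a$ equals $Y({\bf r})-\sum_{{\bf R}\ne0}e^{-\kappa_lR}/R$, with
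\[
Y({\bf r})=\sum_{\bf R}\frac{e^{-\kappa_l|{\bf r}+{\bf R}|}}{|{\bf r}+{\bf R}|}.
\]
For $R>r$, the angular average of one image is $(e^{-\kappa_lR}/R)\sinh(\kappa_lr)/\kappa_lr$. The terms ${\bf R}=0$ sum over $l$ to the hyperbolic cotangent. The images for $l=0$ follow from the limit $\kappa\to0$, in which $\sum_{\bf R}e^{-\kappa R}/R\sim4\pi/\kappa^2\Omega$, and give $2\pi r^2/3\Omega$.

\medskip\noindent
{\em (iii) $\bar\Phi$ decreases on $(0,L/2]$.}

Since $(\nabla^2-\kappa_l^2)Y=-4\pi\delta$, Gauss's theorem gives
\[
r^2\,\bar Y'(r)=-1+\frac{\kappa_l^2}{4\pi}\int_{|{\bf x}|<r}Y\,d^3x .
\]
The function $Y$ is positive, its integral over the cell is $4\pi/\kappa_l^2$, and the ball lies inside the cell. The right side is thus negative. For $l=0$ it is $-1+4\pi r^3/3\Omega$, also negative.

\medskip
Consequently, {\em any} positively weighted average over distances between $r_1$ and $L/2$ has a leading bias between $\bar\Phi(L/2)$ and $\bar\Phi(r_1)$.

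Two forms of Eq.~(\ref{bar}) are convenient at low $T$. As $T\to0$, $a\sum_l$ becomes $\alpha\int_0^\infty d\kappa$, with $\alpha=mc/4\pi^2n$. Integrating the series of the hyperbolic sine,
\begin{equation}\label{zero}
\bar\Phi_0(r)=\alpha\left[\frac1{r^2}+\sum_{j\ge1}\frac{Z_{2j+2}}{2j+1}\,\frac{r^{2j}}{L^{2j+2}}\right].
\end{equation}
The simple cubic lattice sums $Z_s=\sum_{{\bf R}\neq0}(L/R)^s$ are $Z_4=16.532$, $Z_6=8.402$ and $Z_8=6.946$ \cite{JI}. Next, separating the Bose factor in Eq.~(\ref{G0}) with $\rho_S=1$,
\begin{equation}\label{lowT}
\bar\Phi(r)=\bar\Phi_0(r)+\frac{T^2}{T_0^2}-\frac{mc}{N}\sum_{{\bf k}\neq0}\frac{1-\sin(kr)/kr}{k\,(e^{ck/T}-1)},\qquad T_0^2=\frac{12nc}{m}.
\end{equation}

\section{Results}\label{res}

We take the densities from Ref.~\cite{B26}: $n=0.021837$ \AA$^{-3}$ at low $T$, rising to $0.021910$ \AA$^{-3}$ at 2 K. The side of the cell is then $45.43$ to $45.38$ \AA. For $c$ and $\rho_S$ we use experimental values \cite{DB}. The latter agree with the simulated ones \cite{B26} and are more precise. The sound velocity is 238.3 m/s, or $18.20$ K\AA, whence
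\[
mc^2=27.3\ {\rm K},\qquad \alpha=1.742\ \text{\AA}^2,\qquad T_0=7.60\ {\rm K}.
\]

\subsection{Energetics}

At $T=0$, Poisson summation gives the familiar Casimir energy $\Delta\epsilon=-Z_4c/2\pi^2NL$. For $N=2048$ it is $-1.6\times10^{-4}$ K, far below the error of the energy $-7.233(2)$ K reported in Ref.~\cite{B26}. We therefore leave that value unchanged. The energy converges as $L^{-4}$, whereas the plateau converges as $L^{-2}$ at $T=0$ and as $L^{-1}$ at $T>0$. Convergence of the former says little about the latter.

\subsection{Structure of the density matrix}

For $T=0$ and $L=\infty$, the transform of $1/k$ is $1/2\pi^2r^2$ and a factor $k^2$ acts as $-\nabla^2$. Eq.~(\ref{main}) becomes
\begin{equation}\label{tail}
\ln\frac{n(r)}{n_0^0}=\frac{\alpha}{r^2}-\frac{2\alpha b}{r^4}+\dots
\end{equation}
so that $b$ is a measurable property of the ground state.

At $T>0$, letting $L$ and then $r$ diverge leaves only $-\Delta G+\Gamma\Delta\epsilon/mc^2$. Here $\Delta\epsilon=\pi^2T^4/30nc^3$, and the substitution $p=k(1+\gamma k^2)$ gives
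\[
\Delta G=\frac{mc}{2\pi^2n}\int_0^\infty\frac{p\,[1+(b-4\gamma)p^2]}{e^{cp/T}-1}\,dp .
\]
It follows that
\begin{equation}\label{T4}
\ln\frac{n_0(T)}{n_0^0}=-\frac{T^2}{T_0^2}+\frac{\pi^2T^4}{30nc^3}\left[\frac{\Gamma}{mc^2}-m(b-4\gamma)\right]+O(T^5).
\end{equation}
The first term is the known law \cite{Ferrell}. The second expresses the $T^4$ coefficient, at any interaction strength, through ground state quantities: the tail (\ref{tail}), the phonon dispersion and the density dependence of the condensate.

The term $T^2/T_0^2$ in Eq.~(\ref{lowT}) cancels the bulk depletion in Eq.~(\ref{T4}). Relative to $n_0^0$, the plateau thus depends on $T$ only through the last sum in Eq.~(\ref{lowT}). That sum is exponentially small well below the lowest phonon energy of the cell, $2\pi c/L=2.52$ K. Between 0 and 1 K, phonons lower the bulk $n_0$ by 1.7\%, but the plateau of 2048 atoms by only 0.4\%.

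This helps to explain why the data of Ref.~\cite{B26} are so flat at low $T$. They are fitted there by $n_0^0[1-(T/2.25\,{\rm K})^{6.9}]$, which also drops by 0.4\% at 1 K. The intercept $0.0715(4)$ is thus an appropriate estimate of the {\em zero-temperature plateau in that cell}, and we use it as such.

\subsection{Superfluidity and Bose Condensation}

Ref.~\cite{B26} describes its averages as taken over $r\gtrsim10$ \AA. We adopt a uniform average from $r_1=10$ \AA\ to $r_2=L/2$, denoted $\langle\bar\Phi\rangle$, and multiply each plateau by $e^{-\langle\bar\Phi\rangle}$. Exchanging the average with the exponential produces a relative error of at most about $2\times10^{-4}$.

At $T=0$, the successive terms of Eq.~(\ref{zero}) give
\[
\langle\bar\Phi_0\rangle=1.742\times(4.402+0.364+0.018+0.002)\times10^{-3}=0.0083 .
\]
At 0.25 and 0.5 K, the term $T^2/T_0^2$ in Eq.~(\ref{lowT}) adds $0.0011$ and $0.0043$, and the sum subtracts less than $10^{-5}$ and $0.0002$, respectively. For $T\ge1$ K the double sum in Eq.~(\ref{bar}) is negligible, and
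\[
\frac{\langle\bar\Phi\rangle}{a}=\frac{\ln(r_2/r_1)+2\sum_{l\ge1}[E_1(\kappa_lr_1)-E_1(\kappa_lr_2)]}{r_2-r_1}+\frac{2\pi(r_1^2+r_1r_2+r_2^2)}{9\Omega},
\]
where $E_1$ is the exponential integral. This equals 0.0720, 0.0710, 0.0709 and 0.0709 \AA$^{-1}$ at 1, 1.4, 1.65 and 2 K.

\begin{table}[h]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$T$ (K)&$\rho_S$&$a$ (\AA)&$\bar\Phi(L/2)$&$\langle\bar\Phi\rangle$&$\bar\Phi(10\,\text{\AA})$&Plateau \cite{B26}&$n_0$ (this work)\\ \hline
0&1&0&0.0046&0.0083&0.0176&0.0715(4)&0.0709(4)\\
0.25&1.000&0.075&0.0057&0.0094&0.0187&0.071(1)&0.0703(10)\\
0.5&1.000&0.150&0.0087&0.0125&0.0219&0.072(1)&0.0711(10)\\
1.0&0.993&0.303&0.0168&0.0218&0.0329&0.070(1)&0.0685(10)\\
1.4&0.926&0.455&0.0253&0.0323&0.0472&0.068(1)&0.0658(10)\\
1.65&0.807&0.614&0.0341&0.0436&0.0632&0.062(1)&0.0594(10)\\
2.0&0.447&1.341&0.0746&0.0950&0.137&0.039(1)&0.0355(9)\\ \hline
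\end{tabular}
\caption{Bias of the plateau for $N=2048$, and condensate fraction in the thermodynamic limit. The fourth and sixth columns bracket the leading bias of any average between 10 \AA\ and $L/2$. Errors in the last column are propagated from Ref.~\cite{B26}.}\label{tab}
\end{table}

The results are listed in Table~\ref{tab}. For the ground state,
\begin{equation}\label{final}
n_0^0=0.0709\pm0.0004\ (\text{data})\pm0.0002\ (\text{averaging range}).
\end{equation}
The second uncertainty is the change on moving $r_1$ between 8 and 15 \AA. By (iii), any range within $r\le L/2$ gives a leading correction of at least $0.0003$.

The empirical fit can be bypassed altogether. Applying the $T^2$ law to the corrected values at 0.25 and 0.5 K gives $n_0^0=0.0704(10)$ and $0.0714(10)$, with mean $0.0709(7)$.

At higher temperature the revision is larger. At 1, 1.4, 1.65 and 2 K it amounts to 1.5, 2.2, 2.6 and 3.5 times the quoted error. Even the lower bound $\bar\Phi(L/2)$ exceeds that error at all four temperatures. In particular, the bulk condensate fraction is not constant below 1.4 K; it has fallen by about 7\% at that temperature.

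Eqs.~(\ref{main}) and (\ref{mainT}) identify what has been left out of Table~\ref{tab}. Their coefficients are not accurately known for helium, so the following are estimates rather than bounds.
\begin{enumerate}
\item We allow $|b|$ to be as large as the squared interatomic distance, $n^{-2/3}=13$ \AA$^2$. With $\langle r^{-4}\rangle=2.4\times10^{-5}$ \AA$^{-4}$, Eq.~(\ref{tail}) then changes $n_0^0$ by at most $8\times10^{-5}$.
\item A second difference of the data of Ref.~\cite{Rota} at $n=0.01964$, 0.02186 and 0.02401 \AA$^{-3}$, for a similar potential, gives $\Gamma=-6\pm3$. Even $|\Gamma|=20$ changes $n_0^0$ by only $10^{-5}$.
\item A 5\% difference between the sound velocity of the model and the measured one changes $n_0^0$ by $3\times10^{-5}$.
\item A counterflow multiplies the number of rotons of momentum $p_R\approx1.9$ \AA$^{-1}$ by $1+p_R^2w^2/6T^2$. If $n_c$ responds by a comparable relative amount, the $w^2$ term of Eq.~(\ref{mainT}) is about $p_R^2/6mT\rho_SN$. At 2 K this is 0.4\%, against a leading bias of 9.5\% and a quoted error of 2.6\%.
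\end{enumerate}

For $T\le1$ K the estimated residual bias is therefore about 0.1\%, once the averaging range is specified. To reach that level with an uncorrected plateau, scaling the range with $L$, one would need $N\approx5\times10^4$ at $T=0$ and $N\approx2\times10^7$ at 1 K.

The analysis can be tested on the existing simulation output. At 2 K it predicts that $n(r)$ decreases by about 6\% between 10 \AA\ and $L/2$, while $n(r)e^{-\bar\Phi(r)}$ is flat apart from shell oscillations. The errors of Ref.~\cite{B26} are half-widths of an interval containing two thirds of the plateau values. The predicted drift alone gives a half-width of $0.0007$, compatible with the quoted $0.001$.

\section{Conclusions}\label{concl}

We have derived the one-body density matrix of a strongly interacting superfluid in a periodic cell through next-to-leading order, both at low and at fixed temperature. The leading correction is fixed by $n$, $c$ and $\rho_S$, and always makes the plateau an overestimate. The next order is free of anharmonic loops and also determines the $T^4$ depletion of the condensate. Applied to the best available data, this gives $n_0^0=0.0709(4)(2)$ and the values of $n_0(T)$ in Table~\ref{tab}.

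The gain is the removal of a systematic error. The statistical error is inherited from Ref.~\cite{B26}, and in the ground state the shift is only 1.5 times that error. We have worked from the published numbers, so the averaging range is inferred from the text; with the raw $n(r)$ this uncertainty would disappear and $b$ could be fitted. We give no corrected value above 2 K, where the higher-order terms grow.

The older estimate $0.081(2)$ \cite{BPS}, obtained with 1024 atoms at 1 K, remains unexplained. Under those conditions Eq.~(\ref{bar}) places $n(r)$ within 2\% of $n_0^0$ for $10\ \text{\AA}\le r\le L/2$, so long-wavelength fluctuations cannot account for a difference of 14\%.

\end{document}
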